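# Zero-energy asymptotics of the spectral shift function for Pauli operators: arbitrary sign, vanishing remainder, and an exact Levinson formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Pauli operator with a nonconstant magnetic field of constant direction, perturbed by a decaying Hermitian matrix potential $V$. For $V$ of definite sign, Raikov described the singularity of the spectral shift function $\xi$ at zero, up to factors $1\pm\varepsilon$ and a bounded error. We construct a trace class operator $\mathcal W$, independent of the energy, such that
$$\xi(E)=\frac1\pi\operatorname{Tr}\arctan\frac{\mathcal W}{2\sqrt E}+c+o(1)\quad (E\downarrow0),\qquad c\in\tfrac12\mathbb Z .$$
No condition on the sign of $V$ or on threshold resonances is needed. Under Raikov's decay assumption the error is a positive power of $E$. We deduce an additive Levinson formula with infinitely many bound states, and explicit asymptotics in cases where the usual Toeplitz effective Hamiltonian vanishes.

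## 1. Introduction

### 1.1. Setting

Write points of $\mathbb R^3$ as $(x,t)\in\mathbb R^2\times\mathbb R$. Put $\mathfrak h=L^2(\mathbb R^2;\mathbb C^2)$ and $\mathcal H=L^2(\mathbb R;\mathfrak h)$. Let $b=\operatorname{curl}\mathbf A$ with $\mathbf A\in L^2_{\rm loc}(\mathbb R^2;\mathbb R^2)$, and set
$$H_\perp=\big((-i\nabla-\mathbf A)^2-b\big)\oplus\big((-i\nabla-\mathbf A)^2+b\big),\qquad H_0=H_\perp-\partial_t^2,\qquad H=H_0+V .$$
Our standing assumptions are the following.

**(B)** The field $b$ is bounded, and $\sigma(H_\perp)\subset\{0\}\cup[\gamma,\infty)$ for some $\gamma>0$.

**(V)** The potential $V$ is a measurable Hermitian $2\times2$ matrix function. For some $m>3$ and $\theta\in(0,1]$ with $2\theta<m-3$,
$$|V(x,t)|\le C\langle t\rangle^{-m},\qquad \langle t\rangle^{2\theta}V\in L^1(\mathbb R^3).$$

Following [R], call $b$ *admissible* if $b=b_0+\Delta\tilde\varphi$, where $b_0>0$ and $\tilde\varphi\in C^2$ is bounded together with its derivatives of order at most two. Admissible fields satisfy (B), and their zero modes are spin-up [R, §2.2]. The hypothesis of [R], without its sign and continuity conditions, is:

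**(R)** $b$ is admissible and $|V(x,t)|\le C\langle(x,t)\rangle^{-m}$ with $m>3$.

It implies (V) with $\theta=(m-3)/(m-1)$.

Let $p$ be the orthogonal projection onto $\ker H_\perp$, and let $q=1-p$. Write $V=LJL$, where $L=|V|^{1/2}$ and $J=\operatorname{sign}V$, with $\operatorname{sign}0=1$. We regard $V(t)$ and $L(t)$ as operators in $\mathfrak h$. The Schatten classes are denoted by $\mathfrak S_j$, with norms $\|\cdot\|_j$. For a compact self-adjoint $Y$, $n_\pm(s;Y)$ is the number of eigenvalues of $\pm Y$ greater than $s$.

The diamagnetic inequality gives $L(H_0+1)^{-1}\in\mathfrak S_2$. Hence the spectral shift function $\xi\in L^1(\mathbb R;\langle\lambda\rangle^{-2}d\lambda)$ exists [Y, Ch. 8]. It satisfies
$$\operatorname{Tr}\big((H_0-z)^{-1}-(H-z)^{-1}\big)=\int\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^2},\qquad \xi(-E)=-N(E)\quad(E>0),\tag{1}$$
where $N(E)$ is the number of eigenvalues of $H$ below $-E$.

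The usual effective Hamiltonian is $W_1=\int pV(t)p\,dt$. For admissible $b$ it is the Toeplitz operator $pw_1p$, where $w_1(x)=\int v_{11}(x,t)\,dt$.

### 1.2. Known results

Raikov [R, Theorems 3.1 and 3.2] extended the constant-field results of Fernández and Raikov [FR]. He assumed (R), with $V$ continuous and of definite sign. For each $\varepsilon\in(0,1)$ he proved the following as $E\downarrow0$.

* If $V\le0$, then $N(E)$ lies between the two quantities $n_-(2(1\pm\varepsilon)\sqrt E;W_1)+O(1)$.
* $\xi(E)$ lies between the two quantities $\pi^{-1}\operatorname{Tr}\arctan\big((1\pm\varepsilon)^{-1}\Omega(E)\big)+O(1)$, where
$$\Omega(k^2)=\frac1{2k}\int\begin{pmatrix}\cos^2kt&\cos kt\sin kt\\ \cos kt\sin kt&\sin^2kt\end{pmatrix}\otimes pV(t)p\;dt .$$

For $V\le0$, under further assumptions on $w_1$, he deduced a Levinson formula in ratio form. The quotient $\xi(E)/\xi(-E)$ tends to $1/(2\cos\frac{\pi}{m-1})$ for power-like decay, and to $\frac12$ for fast decay.

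The closest later results are these.

* Sambou [S1, Theorem 2.2], following Bony, Bruneau and Raikov [BBR], treated $V$ of definite sign with exponential decay in $t$. He proved $\xi(E)=\phi(E)/\pi+O(|\phi(E)|^{1/2})+O(|\ln E|^2)$, where $\phi(E)=\operatorname{Tr}\arctan(W_1/2\sqrt E)$.
* Sambou [S2] studied $N(E)$ for off-diagonal $V$ with exponential decay in $t$, for coupling constants outside a discrete set. He obtained leading-order bounds, and asymptotics along a sequence.
* Bruneau and Raikov [BR] found three asymptotic terms of $\xi$ for obstacles in a constant field, with error $o(|\ln E|/(\ln|\ln E|)^2)$.
* Bruneau, Levitina and Miranda [BLM] studied the singularities at the Landau levels for potentials of variable sign in a *constant* field, with power-like decay or cylindrical support. I rely on the abstract of [BLM] for this description.

### 1.3. The effective Hamiltonian

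Impose a Dirichlet condition at $t=0$ on the $p$-component of $H_0$. The resulting operator has the zero-energy Green kernel
$$F_0(t,s)=\tfrac12\big(|t|+|s|-|t-s|\big)\,p+\tfrac12\,qH_\perp^{-1/2}e^{-|t-s|H_\perp^{1/2}} .$$
Let $T_0$ be the operator in $\mathcal H$ with kernel $L(t)F_0(t,s)L(s)$. Let $\Pi$ be the orthogonal projection onto $\mathcal N=\ker(J+T_0)$.

Put $\mathcal K=\operatorname{ran}p\oplus\mathcal N$, and let $P$ be the projection of $\mathcal K$ onto $\operatorname{ran}p$. For $y=(f,h)\in\mathcal K$ define
$$(K_0y)(t)=L(t)f,\qquad \hat K_0y=K_0y+h,\qquad U_0=(J+T_0+\Pi)^{-1}\hat K_0 ,$$
$$\Lambda_0=\hat K_0^*U_0-(I-P),\qquad \Gamma_\pm y=f-\int_{\pm t>0}|t|\,pL(t)(U_0y)(t)\,dt,\qquad G=\tfrac12(\Gamma_+^*\Gamma_++\Gamma_-^*\Gamma_-).$$
Let $\mathcal E=\ker\Lambda_0\cap\ker G$ and $\mathcal K'=\mathcal K\ominus\mathcal E$. On $\mathcal K'$ set
$$M=G+\Lambda_0^2,\qquad \mathcal W=M^{-1/2}\Lambda_0M^{-1/2},\qquad\text{and put}\quad d=\dim\mathcal N+\dim\mathcal E .$$

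We show below that $T_0$, $K_0$ and $G-I$ are Hilbert–Schmidt. Therefore $d<\infty$. The operators $J+T_0+\Pi$ and $M$ are self-adjoint, injective and Fredholm, hence invertible, and $\mathcal W=\mathcal W^*\in\mathfrak S_1$. When $\mathcal N=0$, the operator $\Lambda_0=K_0^*(J+T_0)^{-1}K_0$ is a zero-energy Dirichlet-to-Neumann map, and $W_1$ is its first Born approximation.

### 1.4. New results

Put
$$\eta(k)=k^\theta+k\operatorname{Tr}\log(1+|\mathcal W|/k).$$
Since $\mathcal W\in\mathfrak S_1$, dominated convergence gives $\eta(k)\to0$ as $k\downarrow0$.

**Theorem 1.** *Assume (B) and (V). There are an integer $\nu$ and constants $C,E_0>0$ with the following properties.*

*(i) For $0<E<E_0$,*
$$n_-(2\sqrt E+CE;\mathcal W)\le N(E)-\nu\le n_-(2\sqrt E-CE;\mathcal W).$$

*(ii) The function $\xi$ has a continuous representative on $(0,E_0)$, and*
$$\xi(E)=\frac1\pi\operatorname{Tr}\arctan\frac{\mathcal W}{2\sqrt E}-\nu-\frac d2+O\big(\eta(\sqrt E)\big),\qquad E\downarrow0 .$$

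*(iii) Under (R), with $\theta=\frac{m-3}{m-1}$, one has $\eta(\sqrt E)=O\big(E^{(m-3)/(2m-2)}\big)$.*

Thus the sign condition is removed. Below zero, $\varepsilon$ is replaced by $O(\sqrt E)$ and the error $O(1)$ by a fixed integer. Above zero, $\varepsilon$ disappears and the error tends to zero. Section 6 shows that Theorem 1 implies both main theorems of [R].

**Theorem 2 (Levinson formula).** *Assume (B), (V) and $W_1\le0$. Let $E_j$ be the negative eigenvalues of $H$, counted with multiplicity. Then $\mathcal W$ has a finite number $r$ of positive eigenvalues, and*
$$\xi(E)+\frac1\pi\sum_j\arctan\sqrt{\frac{|E_j|}{E}}=\ell+O\big(\eta(\sqrt E)\big),\qquad \ell=\frac{r-\nu-d}{2}\in\tfrac12\mathbb Z .$$
*If $V$ is replaced by $gV$ with $g>0$ small enough, then $\ell=0$.*

For admissible $b$, the condition $W_1\le0$ holds whenever $w_1\le0$. So $V$ may change sign.

**Theorem 3.** *Assume (R). The following hold as $E\downarrow0$.*

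*(a) Let $V$ be continuous and compactly supported, with $w_1\le0$ and $(v_{11},v_{21})\not\equiv0$. Put $\Phi(s)=|\ln s|/\ln|\ln s|$. Then*
$$N(E)\sim\Phi(\sqrt E),\qquad \xi(E)\sim-\tfrac12\Phi(\sqrt E),$$
$$\frac1{|\ln E|}\int_E^{E_0}\Big|\xi(\lambda)-\tfrac12\xi(-\lambda)-\ell\Big|\frac{d\lambda}\lambda=O\Big(\frac1{\ln|\ln E|}\Big).$$

*(b) Let $w_1\equiv0$, and let $v_{11}$ be $C^1$ in $x$ with $|\nabla_xv_{11}|\le C\langle(x,t)\rangle^{-m-1}$. Put*
$$w_2(x)=\int_{\mathbb R}\Big(\int_\tau^\infty v_{11}(x,t)\,dt\Big)^2d\tau .$$
*Suppose that $n_+(s;pw_2p)\sim c\,s^{-2/(2m-3)}$ as $s\downarrow0$, with $c>0$. Then*
$$N(E)\sim c\,(2\sqrt E)^{-2/(2m-3)},\qquad \frac{\xi(E)}{\xi(-E)}\to\frac1{2\cos\frac{\pi}{2m-3}} .$$

For example, (b) applies to constant $b$ and $V=\partial_t\langle(x,t)\rangle^{1-m}$. There $w_2$ is a positive multiple of $\langle x\rangle^{3-2m}$, and [R, Lemma 3.3] gives $c=\frac{b_0}2\big(\int\langle\tau\rangle^{2-2m}d\tau\big)^{2/(2m-3)}$.

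Theorem 3 shows that $\xi$ can be unbounded when $W_1=0$. Hence $\mathcal W$ cannot be replaced by $W_1$ in Theorem 1.

To my knowledge, the vanishing remainder and the additive Levinson formula are new even for constant $b$ and $V$ of definite sign. Only the threshold $0$ is treated here, and not the higher Landau levels of a constant field.

**Methods and credit.** Dirichlet decoupling is classical in one-dimensional scattering. Factorizations of determinants through Dirichlet-to-Neumann maps appear in [GMZ], and Schur complements at thresholds in [JN]. Regularized determinants were used for the magnetic problem in [BBR, S1]. The second-order attraction behind Theorem 3 is the analogue of the one-dimensional effect in [Si1]. Standard facts on determinants and the diamagnetic inequality are in [Si2].

## 2. The decoupled resolvent

Put $\rho(t)=\langle t\rangle^{-m/2}$ and $a(t)=\|L(t)p\|_2$. Since $p=(H_\perp+1)^{-1}p$ and $b$ is bounded, the two-dimensional diamagnetic inequality gives $a(t)^2\le C\int|V(x,t)|\,dx$. Therefore
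$$\|L(t)\|\le C\rho(t),\qquad \langle t\rangle^{1+\theta}\rho\in L^2(\mathbb R),\qquad \langle t\rangle^\theta a\in L^2(\mathbb R).\tag{2}$$

We write $z=-\kappa^2$, with $\kappa$ in the half-disc $\mathbb D=\{\operatorname{Re}\kappa\ge0,\ |\kappa|\le\delta\}$. Here $\delta^2\le\gamma/2$, and $\delta$ will be decreased finitely many times. For a family $Y_\kappa$ put $Y_\kappa^\sharp=(Y_{\bar\kappa})^*$.

Write $Y\in\mathcal C_j$, for $j=1,2,\infty$, if $\kappa\mapsto Y_\kappa$ is continuous on $\mathbb D$ in the norm $\|\cdot\|_j$ and
$$\|Y_\kappa\|_j\le C,\qquad \|Y_\kappa-Y_0\|_j\le C|\kappa|^\theta .$$
Here $\|\cdot\|_\infty$ is the operator norm. Multiplication by $\mathcal C_\infty$ preserves each class, and $\mathcal C_2\cdot\mathcal C_2\subset\mathcal C_1$. All the families below are holomorphic in the interior of $\mathbb D$.

Define
$$\chi_\kappa(u)=\int_0^ue^{-\kappa v}dv,\qquad g_\kappa(t,s)=\frac12\int_{|t-s|}^{|t|+|s|}e^{-\kappa u}du,\qquad \tilde g_\kappa(t,s)=\frac12\int_{|t-s|}^{|t|+|s|}\chi_\kappa(u)\,du .$$
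Then $e^{-\kappa u}=1-\kappa\chi_\kappa(u)$, $g_\kappa=g_0-\kappa\tilde g_\kappa$, and $\tilde g_0=(ts)_+$. For $\operatorname{Re}w\ge0$ and $0\le\sigma\le1$ we have $|e^{-w}-1|\le2|w|^\sigma$. This gives
$$\begin{aligned}
|\chi_\kappa(u)|&\le u,&\quad |\chi_\kappa(u)-u|&\le C|\kappa|^\sigma u^{1+\sigma},\\
|g_\kappa|&\le\min(|t|,|s|),& |g_\kappa-g_0|&\le C|\kappa|^\sigma\max(|t|,|s|)^{1+\sigma},\\
|\tilde g_\kappa|&\le|ts|,& |\tilde g_\kappa-\tilde g_0|&\le C|\kappa|^\sigma(\langle t\rangle\langle s\rangle)^{1+\sigma}.
\end{aligned}\tag{3}$$

The operator $q(H_0+\kappa^2)^{-1}$ is convolution with
$$r_\kappa(t)=\tfrac12q(H_\perp+\kappa^2)^{-1/2}e^{-|t|(H_\perp+\kappa^2)^{1/2}}.$$
This kernel is holomorphic in $\kappa^2$ for $|\kappa^2|<\gamma$. By the spectral theorem and the Schwarz lemma, for some $c>0$,
$$\|r_\kappa(t)\|\le Ce^{-c|t|},\qquad \|r_\kappa(t)-r_0(t)\|\le C|\kappa|^2e^{-c|t|}.\tag{4}$$

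Let $F_\kappa(t,s)=g_\kappa(t,s)p+r_\kappa(t-s)$, and let $T_\kappa$ have kernel $L(t)F_\kappa(t,s)L(s)$. On $\operatorname{ran}p$ define
$$(K_\kappa f)(t)=e^{-\kappa|t|}L(t)f,\qquad (X_\kappa f)(t)=\chi_\kappa(|t|)L(t)f,\qquad A_\kappa=\int g_\kappa(t,t)\,pV(t)p\,dt .$$
Extend these three operators to $\mathcal K$ by zero on $\mathcal N$. Then
$$K_\kappa=K_0-\kappa X_\kappa,\qquad T_\kappa=T_0-\kappa S_\kappa,$$
where $S_\kappa$ has kernel $L(t)\big[\tilde g_\kappa(t,s)p+\kappa^{-1}(r_0-r_\kappa)(t-s)\big]L(s)$. The second term in the bracket is defined as $0$ at $\kappa=0$.

Since $2\kappa g_\kappa=e^{-\kappa|t-s|}-e^{-\kappa|t|}e^{-\kappa|s|}$, we have
$$L(H_0+\kappa^2)^{-1}L=T_\kappa+(2\kappa)^{-1}K_\kappa K_\kappa^\sharp,\qquad \operatorname{Re}\kappa>0 .\tag{5}$$
For $\kappa>0$, $g_\kappa$ is the Dirichlet Green function of the two half-lines, so $T_\kappa\ge0$. By the next lemma, $T_0\ge0$ as well.

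**Lemma 4.** *We have $K,T,A\in\mathcal C_2$ and $X,S\in\mathcal C_\infty$. For $\kappa\neq0$, $A_\kappa\in\mathfrak S_1$.*

*Proof.* We estimate the differences from $\kappa=0$. Boundedness and continuity follow from the same majorants by dominated convergence. All the integrals below converge by (2).

First,
$$\|K_\kappa-K_0\|_2^2\le C|\kappa|^{2\theta}\!\int|t|^{2\theta}a^2,\qquad \|X_\kappa-X_0\|^2\le C|\kappa|^{2\theta}\!\int|t|^{2+2\theta}\rho^2 .$$

Next, $\|pV(t)p\|_2\le C\rho(t)a(t)$, so $\|A_\kappa-A_0\|_2\le C|\kappa|^\theta\int|t|^{1+\theta}\rho a$. Also $\|pV(t)p\|_1\le a(t)^2$ and $|g_\kappa|\le1/|\kappa|$, so $A_\kappa\in\mathfrak S_1$ for $\kappa\neq0$.

By (3) and (4), the kernel of $S_\kappa$ satisfies
$$\|S_\kappa(t,s)\|\le C\langle t\rangle\langle s\rangle\rho(t)\rho(s),\qquad \|S_\kappa(t,s)-S_0(t,s)\|\le C|\kappa|^\sigma(\langle t\rangle\langle s\rangle)^{1+\sigma}\rho(t)\rho(s).\tag{6}$$
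Taking $\sigma=\theta$ gives $S\in\mathcal C_\infty$.

For the $p$-part of $T_\kappa-T_0$, in the region $|s|\le|t|$ we have
$$|g_\kappa-g_0|\,\|L(t)pL(s)\|_2\le C|\kappa|^\theta|t|^{1+\theta}\rho(t)a(s).$$
The right side is square integrable. The region $|t|\le|s|$ is symmetric. Finally, the $q$-part of $T_\kappa$ equals $L(H_0+1)^{-1}\cdot(H_0+1)(H_0+\kappa^2)^{-1}qL$, which is holomorphic in $\kappa^2$ near $0$ with values in $\mathfrak S_2$. ∎

## 3. The Dirichlet-to-Neumann family

For small $\delta$, the operator $B_\kappa=J+T_\kappa+\Pi$ is invertible on $\mathbb D$, and $B^{-1}\in\mathcal C_\infty$. Put
$$\hat K_\kappa(f,h)=K_\kappa f+h,\qquad U_\kappa=B_\kappa^{-1}\hat K_\kappa,\qquad \Delta_\kappa=2\kappa P-(I-P),\qquad \Lambda_\kappa=\Delta_\kappa+\hat K_\kappa^\sharp U_\kappa .$$
At $\kappa=0$ these agree with §1.3. We have $U\in\mathcal C_2$, and $\Lambda_\kappa$ is self-adjoint for real $\kappa$.

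**Lemma 5.** *For $\|y\|\le1$ and almost every $t$,*
$$\|(U_\kappa y)(t)\|\le C\rho(t),\qquad \|(U_\kappa y-U_0y)(t)\|\le C|\kappa|\langle t\rangle\rho(t).$$

*Proof.* By (3), (4), (6) and the Cauchy–Schwarz inequality,
$$\|(T_\kappa u)(t)\|\le C\rho(t)\|u\|,\qquad \|(S_\kappa u)(t)\|\le C\langle t\rangle\rho(t)\|u\| .$$
Since $\Pi=-JT_0\Pi$, the first bound also holds for $\Pi$. The identity $B_\kappa^{-1}=J-J(T_\kappa+\Pi)B_\kappa^{-1}$ now gives
$$\|(B_\kappa^{-1}u)(t)\|\le\|u(t)\|+C\rho(t)\|u\|.$$
Apply this to $U_\kappa=B_\kappa^{-1}\hat K_\kappa$ and to $U_\kappa-U_0=\kappa B_\kappa^{-1}(S_\kappa U_0-X_\kappa)$. ∎

From $\hat K_0^*=U_0^*B_0=U_0^*(B_\kappa+\kappa S_\kappa)$ we get
$$\hat K_\kappa^\sharp U_\kappa=-\kappa X_\kappa^\sharp U_\kappa+U_0^*\hat K_\kappa+\kappa U_0^*S_\kappa U_\kappa .$$
Hence
$$\Lambda_\kappa=\Lambda_0+2\kappa G_\kappa,\qquad G_\kappa:=P-\tfrac12\big(X_\kappa^\sharp U_\kappa+U_0^*X_\kappa-U_0^*S_\kappa U_\kappa\big).\tag{7}$$

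**Lemma 6.** *The family $G_\kappa$ has the following properties.*

1. $G_0=G$.
2. $\|G_\kappa-G\|\le C|\kappa|$.
3. *The family $G_\kappa-I+A_\kappa$ belongs to $\mathcal C_1$. In particular $G-I\in\mathfrak S_2$.*
4. *The compression of $G_\kappa$ to $\mathcal E$ equals $\kappa(R+O(|\kappa|^\theta))$, where $R$ is a positive definite matrix.*

*Proof.* (1) Put $C_\pm=P-\Gamma_\pm$. Then $X_0^*U_0=C_++C_-$. Since $\tilde g_0=(ts)_+$, we also have $U_0^*S_0U_0=C_+^*C_++C_-^*C_-$. So (7) gives $G_0=\frac12\sum_\pm(P-C_\pm)^*(P-C_\pm)=G$.

(2) Take matrix elements of (7) between unit vectors. Use Lemma 5, together with (3) and (6) for $\sigma=1$. The two terms containing $X$ differ from their values at $0$ by at most $C|\kappa|\int\langle t\rangle^2\rho^2$. The term containing $S$ differs by at most $C|\kappa|\big(\int\langle t\rangle^2\rho^2\big)^2$.

(3) We have $U_\kappa=J\hat K_\kappa-J(T_\kappa+\Pi)U_\kappa$, so $U_\kappa-JK_\kappa$ belongs to $\mathcal C_1$. So do $U_0^*S_\kappa U_\kappa$ and $I-P$. Modulo $\mathcal C_1$, therefore,
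$$I-G_\kappa\equiv\tfrac12\big(X_\kappa^\sharp JK_\kappa+K_0^*JX_\kappa\big)=\int\tfrac12\chi_\kappa(|t|)\big(e^{-\kappa|t|}+1\big)\,pV(t)p\,dt=A_\kappa .$$

(4) For $y\in\mathcal K$ put
$$(\Psi_\kappa y)(t)=e^{-\kappa|t|}Py-\int F_\kappa(t,s)L(s)(U_\kappa y)(s)\,ds .$$
Lemma 5, the bounds (3) and (4), and $|g_\kappa-g_0|\le|\kappa ts|$ give, for $\|y\|\le1$,
$$\|\Psi_\kappa y(t)\|\le C,\qquad \|\Psi_\kappa y(t)-\Psi_0y(t)\|\le C\min(1,|\kappa|\langle t\rangle).\tag{8}$$

We claim that, for $\operatorname{Re}\kappa>0$,
$$(G_\kappa y,y')=\frac\kappa2\int\big(\Psi_\kappa y(t),\Psi_0y'(t)\big)\,dt .\tag{9}$$
To see this, expand the right side; all the integrals converge absolutely. The result is (7), by the identities
$$\kappa\!\int e^{-\kappa|t|}dt=2,\qquad \kappa\!\int g_\kappa(t,s)\,dt=\chi_\kappa(|s|),\qquad \kappa^2\,r_0*r_\kappa=r_0-r_\kappa,$$
$$\kappa\!\int g_0(s,t)e^{-\kappa|t|}dt=\chi_\kappa(|s|),\qquad \kappa\!\int g_0(s,t)g_\kappa(t,s')\,dt=\tilde g_\kappa(s,s').$$
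The first two are direct integrations, and the third is the resolvent identity. In each of the last two, both sides are bounded in $s$, vanish at $s=0$, and have the same second derivative on each half-line. This proves (9).

Now let $y=(f,h)\in\mathcal E$ and $u=U_0y$. Since $\Gamma_+y=0$, for $t>0$ we have
$$p\Psi_0y(t)=\int_t^\infty(s-t)\,pL(s)u(s)\,ds=O(\langle t\rangle^{2-m}).$$
The same bound holds for $t<0$, since $\Gamma_-y=0$. By (4), $q\Psi_0y(t)=O(\langle t\rangle^{-m})$.

Because $\theta<m-3$, (8) and (9) now give, for unit vectors $y,y'\in\mathcal E$,
$$(G_\kappa y,y')=\kappa\Big(\tfrac12(\Psi_0y,\Psi_0y')_{\mathcal H}+O(|\kappa|^\theta)\Big).$$
This extends to $\operatorname{Re}\kappa=0$ by continuity.

It remains to show that $\Psi_0$ is injective on $\mathcal E$. The $\mathcal N$-component of $\Lambda_0y=0$ reads $\Pi u=h$. So $B_0u=K_0f+h$ becomes $Ju=K_0f-T_0u=L\Psi_0y$. If $\Psi_0y=0$, then $u=0$. Hence $h=0$ and $f=\Psi_0y=0$. ∎

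## 4. Factorization of the perturbation determinant

For $Y\in I+\mathfrak S_2$, let $\det_2Y$ denote the regularized determinant. It is locally Lipschitz in the $\mathfrak S_2$ norm. For $\operatorname{Re}\kappa>0$ put
$$D(\kappa)={\det}_2\big(I+JL(H_0+\kappa^2)^{-1}L\big)\,\exp\frac{\operatorname{Tr}W_1}{2\kappa}.$$

**Proposition 7.** *For small $\delta$ and $\kappa\in\mathbb D$ with $\operatorname{Re}\kappa>0$,*
$$D(\kappa)=\kappa^d\,e(\kappa)\det(I+Z_\kappa^{-1}\mathcal W).\tag{10}$$
*The function $e$ is continuous on $\mathbb D$ and real for real $\kappa$. It satisfies $e(\kappa)=e(0)+O(|\kappa|^\theta)$ with $e(0)\ne0$.*

*The family $Z_\kappa$ acts in $\mathcal K'$. It is norm continuous on $\mathbb D$, holomorphic in the interior, and self-adjoint for real $\kappa$. Moreover,*
$$\|Z_\kappa-2\kappa\|\le C|\kappa|^2,\qquad\text{and}\qquad \operatorname{Im}Z_\kappa\le\operatorname{Im}\kappa\ \text{ when }\operatorname{Im}\kappa<0 .\tag{11}$$

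*Proof.* **Step 1: reduction to $\Lambda_\kappa$.** By (5),
$$I+JL(H_0+\kappa^2)^{-1}L=JB_\kappa(I+Y),\qquad Y=B_\kappa^{-1}\hat K_\kappa\Delta_\kappa^{-1}\hat K_\kappa^\sharp\in\mathfrak S_1 .$$
The product rule for $\det_2$ gives
$${\det}_2\big(JB_\kappa(I+Y)\big)={\det}_2(JB_\kappa)\det(I+Y)\,e^{-\operatorname{Tr}JB_\kappa Y}.$$
Here
$$\operatorname{Tr}JB_\kappa Y=\frac{\operatorname{Tr}K_\kappa^\sharp JK_\kappa}{2\kappa}-\operatorname{Tr}J\Pi=\frac{\operatorname{Tr}W_1}{2\kappa}-\operatorname{Tr}A_\kappa-\operatorname{Tr}J\Pi ,$$
and $\det(I+Y)=\det(\Delta_\kappa^{-1}\Lambda_\kappa)$. Therefore
$$D(\kappa)=(-2\kappa)^{\dim\mathcal N}e^{\operatorname{Tr}J\Pi}\,{\det}_2(JB_\kappa)\,e^{\operatorname{Tr}A_\kappa}\det\Big(G_\kappa+\frac{\Lambda_0}{2\kappa}\Big).\tag{12}$$

**Step 2: removal of $\mathcal E$.** In $\mathcal K=\mathcal K'\oplus\mathcal E$ write $G_\kappa=(G_\kappa^{ij})$ and $\Lambda_0=\Lambda'\oplus0$. By Lemma 6, the blocks $G^{12}_\kappa$ and $G_\kappa^{21}$ are $O(|\kappa|)$, and $(G_\kappa^{22})^{-1}=O(|\kappa|^{-1})$. So the Schur complement
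$$G'_\kappa=G_\kappa^{11}-G_\kappa^{12}(G_\kappa^{22})^{-1}G_\kappa^{21},\qquad G_0':=G_0^{11},$$
differs from $G_\kappa^{11}$ by an operator of rank at most $\dim\mathcal E$ and norm $O(|\kappa|)$. The last determinant in (12) equals $\det G_\kappa^{22}\cdot\det(G_\kappa'+\Lambda'/2\kappa)$.

**Step 3: a congruence.** The operator $G_0'$ may have a kernel. To deal with it, write
$$(I+\kappa\Lambda')(\Lambda'+2\kappa G'_\kappa)(I+\kappa\Lambda')=\Lambda'+2\kappa M_\kappa,$$
where
$$M_\kappa=\Lambda'^2+\tfrac\kappa2\Lambda'^3+(I+\kappa\Lambda')G_\kappa'(I+\kappa\Lambda').$$
Then $M_0=M$ is invertible, and $\|M_\kappa-M\|\le C|\kappa|$. Put
$$Z_\kappa=2\kappa M^{-1/2}M_\kappa M^{-1/2}.$$
The first bound in (11) follows, and
$$\det(G_\kappa'+\Lambda'/2\kappa)=\det(I+\kappa\Lambda')^{-2}\,\det M_\kappa\,\det(I+Z_\kappa^{-1}\mathcal W).$$

**Step 4: cancellation of traces.** The factors $e^{\operatorname{Tr}A_\kappa}$ and $\det M_\kappa$ need not converge separately as $\kappa\to0$, so we treat them together. Since $\Lambda'\in\mathfrak S_1$ and $\dim\mathcal E<\infty$, the family $(M_\kappa\oplus I)-G_\kappa$ belongs to $\mathcal C_1$. By Lemma 6(3), so does
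$$Q_\kappa=(M_\kappa\oplus I)-I+A_\kappa .$$
Hence $M_\kappa-I$ belongs to $\mathcal C_2$, and $e^{\operatorname{Tr}A_\kappa}\det M_\kappa=e^{\operatorname{Tr}Q_\kappa}\det_2M_\kappa$. This proves (10) with
$$e(\kappa)=(-2)^{\dim\mathcal N}e^{\operatorname{Tr}J\Pi+\operatorname{Tr}Q_\kappa}\,{\det}_2(JB_\kappa)\,\det(G_\kappa^{22}/\kappa)\,\det(I+\kappa\Lambda')^{-2}\,{\det}_2M_\kappa .$$

Each factor is continuous on $\mathbb D$ and tends to a nonzero limit at the rate $|\kappa|^\theta$. Each is real for real $\kappa$, by self-adjointness. For $\det_2(JB_\kappa)$ we use that $(JB_\kappa)^*=B_\kappa J$ is similar to $JB_\kappa$.

**Step 5: the second bound in (11).** We claim that
$$\|\operatorname{Im}(Z_\kappa-2\kappa)\|\le C|\kappa|\,|\operatorname{Im}\kappa|\qquad\text{for }|\kappa|<\delta/2 .$$
If $|\operatorname{Im}\kappa|\ge\frac12\operatorname{Re}\kappa$, this follows from the first bound in (11). Otherwise, apply Cauchy's estimate to $Z_\kappa-2\kappa$ in the disc with centre and radius $\operatorname{Re}\kappa$, and use self-adjointness at the centre. Decreasing $\delta$ completes the proof. ∎

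## 5. Proof of Theorem 1(i) and (ii)

**The phase of $D$.** For $\operatorname{Im}z>0$ put
$$\Xi(z)=\int\xi(\lambda)\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)d\lambda .$$
By Fatou's theorem, $\operatorname{Im}\Xi(\lambda+i0)=\pi\xi(\lambda)$ almost everywhere.

Let $Y(z)=JL(H_0-z)^{-1}L$. Then $Y'(z)\in\mathfrak S_1$. By (1) and the resolvent identity, $\Xi'=\operatorname{Tr}\big((I+Y)^{-1}Y'\big)$. Hence
$$\frac d{dz}\log{\det}_2(I+Y)=\Xi'-\operatorname{Tr}Y'.$$
The $p$-part of $\operatorname{Tr}Y'$ is
$$\operatorname{Tr}W_1\int\frac{e^{-2\kappa|s|}}{4\kappa^2}\,ds=\frac{\operatorname{Tr}W_1}{4\kappa^3}=\frac d{dz}\frac{\operatorname{Tr}W_1}{2\kappa}.$$
The $q$-part is $\operatorname{Tr}\big(JLq(H_0-z)^{-2}L\big)$. It is holomorphic for $|z|<\gamma$ and real for real $z$. Let $\beta$ be its primitive with $\beta(0)=0$. We conclude that
$$D(\kappa)=\text{const}\cdot e^{\Xi(z)-\beta(z)}\tag{13}$$
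for $\operatorname{Im}z>0$ and $|z|<\delta^2$. This region corresponds to the open quarter-disc $\operatorname{Re}\kappa>0$, $\operatorname{Im}\kappa<0$, $|\kappa|<\delta$.

**A branch of the argument.** Let $\mathcal D$ be the convex set of bounded operators $Z$ in $\mathcal K'$ such that $\operatorname{Im}Z\le-c$ for some $c>0$. For such $Z$ and real $s$ we have $\|(Z+s\mathcal W)^{-1}\|\le1/c$. Therefore
$$\varphi(Z)=\operatorname{Im}\int_0^1\operatorname{Tr}\big[\mathcal W(Z+s\mathcal W)^{-1}\big]\,ds$$
is a continuous branch of $\arg\det(I+Z^{-1}\mathcal W)$ on $\mathcal D$.

Take $\delta$ so small that $|e(\kappa)/e(0)-1|<\frac12$ on $\mathbb D$. By (10), (11) and (13), there is a real constant $\nu$ such that, throughout the quarter-disc,
$$\operatorname{Im}\Xi(z)=\operatorname{Im}\beta(z)+d\operatorname{Arg}\kappa+\operatorname{Arg}\frac{e(\kappa)}{e(0)}+\varphi(Z_\kappa)-\pi\nu .\tag{14}$$
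We now take boundary values on its two straight sides.

**Negative energies.** Write $\operatorname{ind}Y$ for the dimension of the negative spectral subspace of a self-adjoint operator $Y$. For small $\kappa>0$ we have $Z_\kappa\ge\kappa$. The determinant in (10) is holomorphic and not identically zero. So $Z_\kappa+\mathcal W$ is invertible outside a discrete set of $\kappa>0$. Fix a $\kappa$ at which it is invertible.

The function $\det(I+Z^{-1}\mathcal W)$ is continuous and nonzero on a ball around $Z_\kappa$, and this ball meets $\mathcal D$ in a convex set. Hence $\varphi(Z)$ has a limit as $Z\to Z_\kappa$ within $\mathcal D$. We compute the limit along $Z=(1-i\varepsilon)Z_\kappa$. If $\mu_j$ are the eigenvalues of $Z_\kappa^{-1/2}\mathcal WZ_\kappa^{-1/2}$, then
$$\varphi(Z)=\sum_j\big[\operatorname{Arg}(1+\mu_j-i\varepsilon)-\operatorname{Arg}(1-i\varepsilon)\big]\longrightarrow-\pi\,\#\{j:\mu_j<-1\}=-\pi\operatorname{ind}(Z_\kappa+\mathcal W).$$

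The first three terms on the right of (14) vanish for $\kappa>0$. So, for almost every small $\kappa>0$,
$$N(\kappa^2)=\nu+\operatorname{ind}(Z_\kappa+\mathcal W).\tag{15}$$
In particular $\nu\in\mathbb Z$. Since $2\kappa-C\kappa^2\le Z_\kappa\le2\kappa+C\kappa^2$, part (i) holds for almost every small $E$. All three counting functions in (i) are right-continuous in $E$, so it holds for every small $E$.

**Positive energies.** Let $z\to k^2+i0$, so that $\kappa\to-ik$. Then (14) gives, for almost every small $k>0$,
$$\pi\xi(k^2)=\varphi(Z_{-ik})-\pi\nu-\frac{\pi d}2+\operatorname{Arg}\frac{e(-ik)}{e(0)} .$$
The right side is continuous in $k$, and its last term is $O(k^\theta)$.

Summing over the eigenvalues $\lambda$ of $\mathcal W$,
$$\varphi(-2ik)=\sum_\lambda\int_0^1\frac{2k\lambda\,ds}{4k^2+s^2\lambda^2}=\operatorname{Tr}\arctan\frac{\mathcal W}{2k}.$$
By the resolvent identity and (11),
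$$\begin{aligned}
|\varphi(Z_{-ik})-\varphi(-2ik)|&\le\int_0^1\|\mathcal W(s\mathcal W-2ik)^{-1}\|_1\cdot Ck^2\cdot k^{-1}\,ds\\
&\le Ck\sum_\lambda\int_0^1\frac{|\lambda|\,ds}{k+s|\lambda|}=Ck\operatorname{Tr}\log\Big(1+\frac{|\mathcal W|}k\Big).
\end{aligned}$$
This proves (ii). ∎

## 6. Comparison with Toeplitz operators

On $\operatorname{ran}p$ we have $W_1=K_0^*JK_0$. Define two nonnegative operators there:
$$W_a=K_0^*K_0=\int p|V(t)|p\,dt,\qquad W_2=K_0^*JT_0JK_0 .$$

**Proposition 8.** *Let $\varepsilon\in(0,1)$. Take either $Y_\pm=W_1\pm\varepsilon W_a$ or $Y_\pm=W_1-(1\mp\varepsilon)W_2$. There is a constant $C_\varepsilon$ such that, for all $s>0$,*
$$n_+((1+\varepsilon)s;Y_-)-C_\varepsilon\le n_+(s;\mathcal W)\le n_+((1-\varepsilon)s;Y_+)+C_\varepsilon,$$
$$n_-((1+\varepsilon)s;Y_+)-C_\varepsilon\le n_-(s;\mathcal W)\le n_-((1-\varepsilon)s;Y_-)+C_\varepsilon .$$

*Proof.* The number $n_\pm(s;\mathcal W)$ is the largest dimension of a subspace of $\mathcal K'$ on which $\pm(\Lambda_0y,y)>s(My,y)$ for $y\neq0$. So it suffices to find a subspace of $\operatorname{ran}p\cap\mathcal K'$, of finite codimension in $\mathcal K$, on which
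$$1-\varepsilon\le M\le1+\varepsilon\qquad\text{and}\qquad Y_-\le\Lambda_0\le Y_+$$
as quadratic forms.

The quadratic form of a compact operator is at most $\varepsilon\|\cdot\|^2$ in modulus on a subspace of finite codimension. Applied to $M-I$, this gives the first condition.

For $f\in\operatorname{ran}p$ we have $(\Lambda_0f,f)=(B_0^{-1}K_0f,K_0f)$. Since $B_0^{-1}-J$ is compact, the second condition follows for the first choice of $Y_\pm$.

For the second choice, use
$$B_0^{-1}=J-J(T_0+\Pi)J+J(T_0+\Pi)B_0^{-1}(T_0+\Pi)J .$$
Impose the finitely many conditions $\Pi JK_0f=0$, and put $v=T_0^{1/2}JK_0f$. Then $\|v\|^2=(W_2f,f)$, and
$$(\Lambda_0f,f)=(W_1f,f)-\|v\|^2+(T_0^{1/2}B_0^{-1}T_0^{1/2}v,v).$$
The operator in the last term is compact, which finishes the proof. ∎

We use two known facts for admissible $b$. They are contained in [R, §3.2], in Lemmas 3.3 and 3.5 and the comparison with the constant field stated there. The second goes back to [RW].

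* **(T1)** For $\alpha>0$, $n_+(s;p\langle x\rangle^{-\alpha}p)=O(s^{-2/\alpha})$.
* **(T2)** Let $w\ge0$ be bounded, compactly supported, and bounded below by a positive constant on some disc. Then $n_+(s;pwp)\sim\Phi(s)$ as $s\downarrow0$.

**Proof of Theorem 1(iii).** Under (R) we have $\pm W_1\le W_a\le Cp\langle x\rangle^{1-m}p$. Proposition 8 and (T1) give $n_+(s;|\mathcal W|)\le Cs^{-2/(m-1)}$. Hence
$$k\operatorname{Tr}\log\Big(1+\frac{|\mathcal W|}k\Big)=k\int_0^\infty\frac{n_+(s;|\mathcal W|)}{k+s}\,ds\le Ck^{(m-3)/(m-1)}.\qquad∎$$

**Theorem 1 implies Theorems 3.1 and 3.2 of [R].** If $V$ has a definite sign, then $W_a=\pm W_1$. Combine Theorem 1 with Proposition 8 and the identity
$$\operatorname{Tr}\arctan Y=\int_0^\infty\frac{n_+(s;Y)-n_-(s;Y)}{1+s^2}\,ds .$$
This gives both statements of [R], with $\omega=W_1/2k$ in place of $\Omega=\Omega(k^2)$.

To pass to $\Omega$, fix $c>0$ and put $\psi(u)=\arctan(cu)$. We have $\omega=\Omega_{11}+\Omega_{22}$. From $|\sin kt|\le k|t|$ and (2),
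$$\|\Omega-\omega\oplus0\|_2=O(1),\qquad \|\Omega_{22}\|=O(k),\qquad \|\omega\|_1=O(1/k).$$
The function $\psi'$ is Lipschitz, so it is Lipschitz on self-adjoint operators in the norm $\|\cdot\|_2$. Differentiating the trace along the segment from $\omega\oplus0$ to $\Omega$ gives
$$\operatorname{Tr}\psi(\Omega)-\operatorname{Tr}\psi(\omega)=\operatorname{Tr}\big[(\psi'(0)-\psi'(\omega))\Omega_{22}\big]+O(1)=O(1).$$

## 7. Proof of Theorem 2

Since $W_1\le0$ and $W_2\ge0$, the second choice in Proposition 8 gives $r<\infty$.

Let $\kappa_j=|E_j|^{1/2}$, and let $\lambda_j$ be the moduli of the negative eigenvalues of $\mathcal W$. Order both sequences nonincreasingly. By Theorem 1(i), one is finite if and only if the other is. In the finite case, the length of the first exceeds that of the second by $\nu$.

In the infinite case, apply Theorem 1(i) at $\sqrt E=\kappa_{j+\nu}$ and as $\sqrt E\uparrow\kappa_{j+\nu}$. For $j>j_0$, with $j_0$ large, this gives $|\lambda_j-2\kappa_{j+\nu}|\le C\kappa_{j+\nu}^2$. Thus
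$$\kappa_{j+\nu}=\tfrac12\lambda_j+O(\lambda_j^2).$$
By the mean value theorem, for $j>j_0$,
$$\Big|\arctan\frac{\kappa_{j+\nu}}k-\arctan\frac{\lambda_j}{2k}\Big|\le\frac{Ck\lambda_j^2}{k^2+\lambda_j^2}\le Ck\log\Big(1+\frac{\lambda_j}k\Big).$$
There remain $j_0+\nu$ of the $\kappa_j$ and $j_0$ of the $\lambda_j$. Each contributes an arctangent equal to $\pi/2+O(k)$.

In both cases, therefore,
$$\sum_j\arctan\frac{\kappa_j}k=\sum_j\arctan\frac{\lambda_j}{2k}+\frac{\pi\nu}2+O(\eta(k)).$$
Also
$$\operatorname{Tr}\arctan\frac{\mathcal W}{2k}=\frac{\pi r}2-\sum_j\arctan\frac{\lambda_j}{2k}+O(k).$$
Inserting both formulas into Theorem 1(ii) proves the Levinson formula.

Now replace $V$ by $gV$ with $g>0$ small. Then $\|T_0\|<1$, so $\mathcal N=0$. Also $\Gamma_\pm=I+O(g)$, so $\mathcal E=0$. Thus $d=0$.

For small $\kappa\ge0$, the operator $I+T_\kappa^{1/2}JT_\kappa^{1/2}$ is positive definite, and
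$$B_\kappa^{-1}=J-JT_\kappa^{1/2}\big(I+T_\kappa^{1/2}JT_\kappa^{1/2}\big)^{-1}T_\kappa^{1/2}J .\tag{16}$$
Hence $\Lambda_0\le W_1\le0$, so $r=0$.

Finally, for small $\kappa>0$, let $Y$ be the row operator $\big(T_\kappa^{1/2},\,(2\kappa)^{-1/2}K_\kappa\big)$. By (5), $YY^*=L(H_0+\kappa^2)^{-1}L$. So $Y^*JY$ has the same nonzero eigenvalues as $(H_0+\kappa^2)^{-1/2}V(H_0+\kappa^2)^{-1/2}$. It follows that $N(\kappa^2)=\operatorname{ind}(I+Y^*JY)$.

The upper left block of $I+Y^*JY$ is positive definite. By (16), its Schur complement is $\Lambda_\kappa/2\kappa$. By Step 3 of §4, $\Lambda_\kappa$ is congruent to $Z_\kappa+\mathcal W$. Comparison with (15) gives $\nu=0$. Hence $\ell=0$. ∎

## 8. Proof of Theorem 3

Put $\Theta(\tau)=\int_\tau^\infty V(t)\,dt$ for $\tau>0$, and $\Theta(\tau)=-\int_{-\infty}^\tau V(t)\,dt$ for $\tau<0$. For $t,s>0$ we have $\min(t,s)=\int_0^\infty1_{\tau<t}1_{\tau<s}\,d\tau$. Hence
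$$(W_2f,f)=\int\|p\Theta(\tau)f\|^2d\tau+\|H_0^{-1/2}qVf\|_{\mathcal H}^2 .\tag{17}$$

We identify a zero mode $f$ with its spin-up component. For real, bounded, Lipschitz $\zeta$ on $\mathbb R^2$, the IMS localization formula and (B) give
$$\gamma\|q(\zeta f)\|^2\le\|H_\perp^{1/2}(\zeta f)\|^2=\int|\nabla\zeta|^2|f|^2dx .\tag{18}$$

In both parts of the theorem $W_1\le0$. So Theorem 2 gives
$$\xi(k^2)=-\frac1\pi\int_0^\infty\frac{N(k^2s^2)}{1+s^2}\,ds+O(1).$$
Suppose that $k\mapsto N(k^2)$ tends to infinity and is regularly varying at $0$ with index $-\alpha$, where $0\le\alpha<1$. Apply dominated convergence, using Potter's bounds for $s<1$ and monotonicity for $s\ge1$. This gives
$$\xi(k^2)\sim-\frac{N(k^2)}\pi\int_0^\infty\frac{s^{-\alpha}\,ds}{1+s^2}=-\frac{N(k^2)}{2\cos(\pi\alpha/2)} .\tag{19}$$

**Proof of (a).** The operator $W_a$ is dominated by a Toeplitz operator of the type in (T2). So Proposition 8 gives $n_-(s;\mathcal W)\le(1+o(1))\Phi(s)$.

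For the lower bound, let $\psi$ be in the form domain of $H_0$, with compact support in $\{t\ne0\}$. Integration by parts gives $(pVf,\psi)_{\mathcal H}=\int(p\Theta f,\partial_tp\psi)\,dt$. By (17) and the Cauchy–Schwarz inequality,
$$(W_2f,f)\ge2\operatorname{Re}(Vf,\psi)_{\mathcal H}-\|H_0^{1/2}\psi\|^2 .\tag{20}$$

Let $\mathbf v=(v_{11},v_{21})^T$. Choose a point with $t\ne0$ at which $\mathbf v$ takes a value $\mathbf v_0\ne0$. By continuity there are nonzero, nonnegative functions $\zeta\in C_0^\infty(\mathbb R^2)$ and $\chi\in C_0^\infty(\mathbb R\setminus\{0\})$ such that $\operatorname{Re}(\mathbf v,\mathbf v_0)\ge\frac12|\mathbf v_0|^2$ on the support of $\zeta(x)\chi(t)$.

Take $\psi=\epsilon\,\zeta(x)^2\chi(t)f(x)\mathbf v_0$ with $\epsilon>0$. The two diagonal entries of $H_\perp$ differ by the bounded function $2b$, and $|\nabla\zeta^2|^2\le C\zeta^2$. So (18) gives
$$\|H_0^{1/2}\psi\|^2\le C\epsilon^2\int\zeta^2|f|^2,\qquad\text{while}\qquad \operatorname{Re}(Vf,\psi)\ge c\epsilon\int\zeta^2|f|^2 .$$
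For small $\epsilon$, (20) yields $W_2\ge c'p\zeta^2p$ with $c'>0$.

Since $W_1\le0$, the second choice in Proposition 8 and (T2) give $n_-(s;\mathcal W)\ge(1+o(1))\Phi(s)$. As $\Phi$ is slowly varying, Theorem 1(i) and (19) give the asymptotics of $N$ and $\xi$.

For the last assertion, note that (R) holds with $m=5$, so that $\eta(k)=O(k^{1/2})$. By Theorem 2,
$$\big|\xi(k^2)-\tfrac12\xi(-k^2)-\ell\big|\le\frac1\pi\sum_j\min\Big(\frac{\kappa_j}k,\frac k{\kappa_j}\Big)+Ck^{1/2}.$$
Integrate against $dk/k$ over $(\sqrt E,\sqrt{E_0})$. The $j$-th minimum contributes at most $2\min(1,\kappa_j/\sqrt E)\le C\arctan(\kappa_j/\sqrt E)$. By Theorem 2 and the asymptotics of $\xi$, these terms sum to $O(\Phi(\sqrt E))$. Division by $|\ln E|$ gives the claim.

**Proof of (b).** Since $w_1=0$, the upper left entry of $\Theta(\tau)$ equals $u(x,\tau)=\int_\tau^\infty v_{11}(x,t)\,dt$ for both signs of $\tau$. The decay assumptions give
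$$|u|\le C\langle(x,\tau)\rangle^{1-m},\qquad |\nabla_xu|\le C\langle(x,\tau)\rangle^{-m}.$$
We have $\|p\Theta(\tau)f\|^2=\|uf\|^2-\|q(uf)\|^2$. So (17) and (18) give
$$\big|(W_2f,f)-(w_2f,f)\big|\le\frac1\gamma\iint\big(|\nabla_xu|^2+|\mathbf v|^2\big)|f|^2\,dx\,dt\le C\int\langle x\rangle^{1-2m}|f|^2dx .$$

By (T1), the Toeplitz operator on the right has counting function $O(s^{-2/(2m-1)})=o(s^{-2/(2m-3)})$. Weyl's inequalities therefore give $n_+(s;W_2)\sim cs^{-2/(2m-3)}$.

Now apply the second choice in Proposition 8 with $W_1=0$, and let $\varepsilon\to0$. This gives $n_-(s;\mathcal W)\sim cs^{-2/(2m-3)}$. Theorem 1(i) and (19), with $\alpha=2/(2m-3)$, complete the proof. ∎
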